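\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\MCFL}{\mathsf{MCFL}}
\newcommand{\width}{\mathsf{width}}
\newcommand{\load}{\mathsf{load}}

\begin{document}
\title{Trading Rank for Fan-out in\\ Multiple Context-Free Grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Multiple context-free grammars are classified by their fan-out $f$ and their rank $r$. The rank can be lowered by raising the fan-out, but the necessary increase has been known only in special cases. In this paper, we determine it for every target rank $s\ge2$: it equals the worst-case value of a width measure of Eulerian multigraphs. For $f\ge2$ and $s<r$, the fan-out needed is $\Theta(fr/s)$, even if only the generated language has to be preserved. We find the leading constant for large $f$ and $r$, which is $2/9$ for binarization, and an exact formula for $s=r-1$. We then turn to parsing time, and show that the best exponent over all equivalent grammars is $(1/2+o(1))fr$ in the worst case. Finally, we prove that finding a time-optimal parsing strategy for a synchronous context-free rule is NP-hard, which was left open by Gildea and Satta. The same proof answers a question of Markov and Shi: the tree-width of line graphs, that is, the contraction complexity of tensor networks, is NP-hard to compute, already for simple 4-regular networks.
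\end{abstract}

\section{Introduction}
Every context-free grammar has an equivalent binary grammar, and efficient parsing rests on this fact. The situation changes when a nonterminal may derive several disjoint pieces of a word, as in multiple context-free grammars (MCFG hereafter)~\cite{SMFK}, also known as linear context-free rewriting systems~\cite{VWJ}. These grammars include the synchronous grammars used in translation, and they serve as underapproximations in program analysis~\cite{CKPP}. The number of pieces per nonterminal is the \emph{fan-out}, and the number of nonterminals on the right of a rule is the \emph{rank}. Rambow and Satta~\cite{RS} showed that the two parameters form a two-dimensional hierarchy of languages, and that a higher fan-out can pay for a lower rank. This leaves the problem of finding the exchange rate.

We solve this problem by showing that, in the worst case, no grammar transformation does better than splitting each rule separately. Consider the language
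\[
\{a^ib^jc^kd^\ell e^m\;\bar a^i\bar c^k\bar e^m\bar b^j\bar d^\ell\mid i,j,k,\ell,m\ge0\}.
\]
It has a grammar of fan-out 2 and rank 4. If we read the word cyclically, any two of the five exponents occupy three separate stretches. Splitting the rule of rank 4 therefore creates a nonterminal of fan-out 3. An unrelated grammar has more freedom, since it may produce each block in many installments. We show that this freedom does not help: from one derivation tree of any grammar for the language, we extract a way of splitting the rule that is just as good. The comparison of language classes thus becomes a question about cuts in graphs.

\medskip\noindent{\bf Highlights of our results}. Let $\varphi(f,r,s)$ be the least fan-out with which rank $s$ suffices for all languages of fan-out $f$ and rank $r$.

\noindent$\bullet$ We characterize $\varphi(f,r,s)$ exactly for all $s\ge2$ (Theorem~\ref{thm:main}). In particular, the inclusions between the levels of the hierarchy are decidable.

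\noindent$\bullet$ We show that $\varphi(f,r,s)=\Theta(fr/s)$ for $f\ge2$ and $2\le s<r$, and find the leading constant as $f,r\to\infty$. We also show that $\varphi(f,r,r-1)=2f-\lceil2f/r\rceil$ for all $f\ge1$ and $r\ge3$ (Theorem~\ref{thm:values}).

\noindent$\bullet$ Tabular parsing of a grammar of fan-out $f$ and rank $r$ takes time $\mathcal O(n^{f(r+1)})$. We show that rewriting the grammar can asymptotically halve this exponent, and in the worst case can do no more (Theorem~\ref{thm:time}).

\noindent$\bullet$ Finally, we prove that the optimal parsing exponent of a given synchronous rule is NP-hard to compute (Theorem~\ref{thm:np}), and hence so is the tree-width of the line graph of a simple 4-regular graph (Corollary~\ref{cor:line}).

\medskip\noindent{\bf Related Work}.
Seki et al.~\cite{SMFK} proved that the fan-out hierarchy is strict. Rambow and Satta~\cite{RS} did the same for the rank at each fixed fan-out $f\ge2$, apart from the coincidence of ranks 2 and 3 at $f=2$. They also showed that fan-out $(k+1)f$ suffices to lower the rank by $k$. The closest earlier work is by Satta~\cite{Satta}, who determined the exact price of lowering the rank by one, for half of the hierarchy. To the best of our knowledge, no lower bound on $\varphi(f,r,2)$ that grows with $r$ was known.

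Much more is known about splitting a given rule~\cite{GKSW,Gildea}. Gildea and \v Stefankovi\v c~\cite{GS07} showed that some synchronous rules need a parsing exponent linear in their rank. Such bounds say nothing about other grammars for the same language. Crescenzi et al.~\cite{CGMRS} proved that optimal \emph{linear} parsing strategies for synchronous rules are NP-hard to find. For general strategies, Gildea and Satta~\cite{GS16} proved NP-hardness for the space complexity. For the time complexity, they showed only that an efficient algorithm would improve the known approximations of tree-width. We take from these works the view of a rule as a multigraph, and the use of bisections and grids in reductions.

Markov and Shi~\cite{MS} identified the contraction complexity of a tensor network with the tree-width of its line graph, and left open whether this is NP-hard to compute. O'Gorman~\cite{OG} notes that hardness of the equivalent vertex congestion problem has been claimed, but that no proof appears in the literature. Hardness is known when the dimensions of the indices are part of the input~\cite{Xu}.

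\section{Rank and Fan-out in MCFG}\label{sec:2}
An MCFG has finite sets of terminals, nonterminals and rules, and a start nonterminal $S$. Each nonterminal $A$ has a fan-out $d(A)\ge1$, with $d(S)=1$. A rule of \textbf{rank} $r\ge0$ has the form
\[
A(\alpha_1,\dots,\alpha_{d(A)})\leftarrow B_1(\mathbf x_1),\dots,B_r(\mathbf x_r).
\]
Here $\mathbf x_i$ is a tuple of $d(B_i)$ variables, and all these variables are distinct. The $\alpha_j$ are words over terminals and variables, and each variable occurs exactly once in $\alpha_1\cdots\alpha_{d(A)}$. If each $B_i$ derives a tuple of words, then $A$ derives the tuple obtained by substitution. The language of the grammar is the set of words derived by $S$. Rules that delete variables can be removed without raising the fan-out or the rank~\cite{SMFK}, so we do not consider them.

The \textbf{exponent} of the rule above is $d(A)+\sum_i d(B_i)$. The fan-out, rank and exponent of a grammar are the maxima over its nonterminals and rules. For a fixed grammar of exponent $p$, tabular parsing takes time $\mathcal O(n^p)$~\cite{SMFK}.

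\medskip\noindent{\bf The hierarchy}. Let $\MCFL(f,r)$ be the class of languages with a grammar of fan-out at most $f$ and rank at most $r$.

\begin{definition}\textsc{(Trade-off Problem)}
Given $f\ge1$ and $r,s\ge2$, find the least $g=\varphi(f,r,s)$ such that $\MCFL(f,r)\subseteq\MCFL(g,s)$. Find also the least $p=\eta(f,r)$ such that every language in $\MCFL(f,r)$ has a grammar of exponent at most $p$.
\end{definition}

The language $\{a_1^n\cdots a_{2f}^n\mid n\ge0\}$ is in $\MCFL(f,1)$ and has no grammar of fan-out less than $f$~\cite{SMFK}. Hence $\varphi(f,r,s)\ge f$ and $\eta(f,r)\ge f$. We exclude $s=1$, since grammars of rank 1 miss some context-free languages whatever their fan-out~\cite{ERS,RS}.

\subsection{A width measure for rules}
\begin{definition}(Patterns).
An $(f,r)$-\textbf{pattern} is a word $w$ over the \emph{colors} $0,1,\dots,r$ that begins with $0$ and contains each color at least once and at most $f$ times.
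\begin{itemize}
\item The multigraph $H_w$ has the colors as vertices. It has one edge for each pair of cyclically consecutive positions of $w$ that carry different colors.
\item For a set $X$ of colors, $\beta(X)$ is half the number of edges of $H_w$ leaving $X$.
\end{itemize}
\end{definition}

We write $N=r+1$ for the number of colors. A set and its complement have the same value of $\beta$, and $\beta(X)\le f|X|$. If $X$ is a nonempty proper subset, then $\beta(X)$ is the number of maximal runs of letters from $X$ in the cyclic word $w$. By taking Euler tours, we see that the graphs $H_w$ are exactly the connected loopless multigraphs on $N$ vertices whose degrees are even and at most $2f$.

The \textbf{pattern of a rule} is obtained from $0\alpha_10\alpha_2\cdots0\alpha_{d(A)}$ by erasing the terminals and replacing each variable of $B_i$ by $i$.

\begin{definition}(Layouts).
A \textbf{layout} of $w$ is a tree whose leaves are the colors and whose inner nodes have degree at least 3. It is an $s$-\textbf{layout} if all degrees are at most $s+1$.
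\begin{itemize}
\item Each edge of the tree separates a set $X$ of colors from its complement. The \textbf{width} of the layout is the largest value $\beta(X)$ over its edges.
\item Each inner node partitions the colors into \emph{branches} $X_1,\dots,X_k$. The \textbf{load} of the node is $\sum_i\beta(X_i)$, which is the number of edges of $H_w$ between different branches. The load of the layout is the largest load of an inner node.
\end{itemize}
We write $\width_s(w)$ for the least width of an $s$-layout, and $\load(w)$ for the least load of a layout.
\end{definition}

Thus $2\,\width_2(w)$ is the carving width of $H_w$~\cite{ST}. As an example, the language in the introduction corresponds to $w=0123402413$, for which $H_w$ is the complete graph on five vertices. Every 3-layout has an edge that separates two colors from three, so $\width_3(w)=3$.

We use two simple facts about layouts. First, $\load(w)$ is attained by a 2-layout, because splitting a node of degree at least 4 replaces its partition by two coarser ones. Second, for $N\ge3$ every layout has a \textbf{center}, an inner node whose branches have at most $N/2$ colors each. To find one, direct each edge towards its strictly larger side, if it has one, and take a node without outgoing edges.

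\begin{theorem}\label{thm:main}
Let $f\ge1$ and $r,s\ge2$, and let $w$ range over the $(f,r)$-patterns. Then
\begin{gather*}
\varphi(f,r,s)=\max\bigl\{f,\ \max_w\width_s(w)\bigr\},\\
\max_w\load(w)-f\ \le\ \eta(f,r)\ \le\ \max\bigl\{2f,\ \max_w\load(w)\bigr\}.
\end{gather*}
\end{theorem}

There are finitely many $(f,r)$-patterns, so we obtain:

\begin{corollary}
Given $f,g\ge1$ and $r,s\ge2$, it is decidable whether $\MCFL(f,r)\subseteq\MCFL(g,s)$.
\end{corollary}

We prove the upper bounds of Theorem~\ref{thm:main} in Section~\ref{sec:algo} and the lower bounds in Section~\ref{sec:witness}.

\section{A Factorization Algorithm for Rank Reduction}\label{sec:algo}
A layout tells us in which order to combine the nonterminals of a rule. The following is the usual factorization of a rule~\cite{GKSW,Gildea}, stated in our notation.

\begin{lemma}\label{lem:factor}
Consider a rule of rank $r\ge2$ in a grammar of fan-out at most $f$. Let $T$ be an $s$-layout of its pattern, of width $g$ and load $p$. The rule can be replaced, without changing the language, by rules of rank at most $s$, fan-out at most $\max\{f,g\}$ and exponent at most $\max\{2f,p\}$.
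\end{lemma}

\begin{proof}
Let $X\subseteq\{1,\dots,r\}$ be nonempty. Consider the factors of the words $\alpha_j$ that begin and end with a variable and contain only variables of those $B_i$ with $i\in X$. We call the maximal such factors \emph{$X$-segments}. They correspond to the runs of $X$ in the pattern, so there are $\beta(X)$ of them.

Root $T$ at the leaf $0$. For each edge of $T$, let $X$ be the set of colors below it, and introduce a nonterminal $C_X$ of fan-out $\beta(X)$. Its single rule builds the $X$-segments, as follows.
\begin{enumerate}
\item If $X=\{i\}$, the segments consist of terminals and the variables of $B_i$. This gives a unary rule of exponent at most $2f$.
\item Otherwise, the lower end of the edge is an inner node, whose children partition $X$ into sets $Y_1,\dots,Y_k$ with $k\le s$. Each $X$-segment is a concatenation of terminals and $Y_j$-segments, and each $Y_j$-segment is used exactly once. This gives a rule with right-hand side $C_{Y_1},\dots,C_{Y_k}$, whose exponent is the load of the node.
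\end{enumerate}
A last unary rule, of exponent at most $2f$, builds the $\alpha_j$ from the components of $C_{\{1,\dots,r\}}$. The composition of the new rules is the original rule.\qed
\end{proof}

Now take any grammar of fan-out at most $f$ and rank at most $r$. We keep the rules of rank 0 and 1. We pad every other rule to rank exactly $r$, using a nonterminal that derives only the empty word, and apply Lemma~\ref{lem:factor} with an optimal layout. This proves both upper bounds of Theorem~\ref{thm:main}.

\section{Generating a Witness Language}\label{sec:witness}
We next attach to each pattern $w=c_1\cdots c_M$ a language that forces every grammar to follow a layout of $w$. Over distinct letters $a_1,\dots,a_M$, let
\[
L_w=\{a_1^{n_{c_1}}a_2^{n_{c_2}}\cdots a_M^{n_{c_M}}\mid n_0,\dots,n_r\ge0\}.
\]
We call the factor formed by the letters $a_j$ the $j$th \emph{block}, and say that it has color $c_j$. Blocks of the same color have the same length.

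\begin{proposition}\label{prop:member}
If $w$ is an $(f,r)$-pattern, then $L_w\in\MCFL(f,r)$.
\end{proposition}

\begin{proof}
For each color $c$, occurring at the positions $j_1<\dots<j_k$, take a nonterminal $B_c$ of fan-out $k$ with the rule
\[
B_c(a_{j_1}x_1,\dots,a_{j_k}x_k)\leftarrow B_c(x_1,\dots,x_k).
\]
For $c\ge1$, add the rule $B_c(\varepsilon,\dots,\varepsilon)\leftarrow{}$. Write $w=0u_1\cdots0u_m$, where the $u_j$ do not contain $0$. Add a rule for $B_0$ with right-hand side $B_1,\dots,B_r$, whose components are $u_1,\dots,u_m$ with the $\ell$th occurrence of each color $c$ replaced by the $\ell$th variable of $B_c$. Finally, add $S(x_1\cdots x_m)\leftarrow B_0(x_1,\dots,x_m)$.\qed
\end{proof}

The next lemma is the main step. For each color, we find a node of a derivation tree that has produced part, but not all, of every block of that color. These nodes then tell us where to place the leaves of a layout.

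\begin{lemma}\label{lem:key}
Let $w$ be an $(f,r)$-pattern and $s\ge2$. If $L_w$ has a grammar of rank at most $s$, fan-out $g$ and exponent $p$, then $w$ has an $s$-layout of width at most $\max\{f,g\}$ and load at most $p+f$.
\end{lemma}

\begin{proof}
Assume that every nonterminal occurs in the derivation of some word. Let $j,j'$ be positions of the same color, and let $A$ be a nonterminal. In a tuple derived by $A$, the number of letters $a_j$ minus the number of letters $a_{j'}$ depends only on $A$, $j$ and $j'$. Indeed, one fixed context completes all these tuples to words of $L_w$, where the difference is zero. Let $K$ bound the absolute values of all these differences, and also the number of terminal occurrences in a rule. Choose $n$ so large that
\begin{equation}\label{eq:n}
\frac{(n/2-K)/s-K}{s}>K.
\end{equation}
Fix a derivation tree of $z=a_1^n\cdots a_M^n$. For a node $v$, let $d(v)$ be the fan-out of its nonterminal, and let $P(v)$ be the set of positions of $z$ produced in the subtree at $v$. This set is a union of at most $d(v)$ intervals. It is contained in the set of any ancestor, and it is disjoint from the set of any incomparable node.

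\smallskip\noindent{\bf Finding a node for each color.}
We claim that for each color $c$ there is a node $v_c$, other than the root, such that $d(v_c)\le p/2$ and
\begin{equation}\label{eq:split}
\text{every block of color $c$ meets both $P(v_c)$ and its complement.}
\end{equation}
Fix a block of color $c$, and let $q(v)$ be the number of its positions in $P(v)$. A node with $q(v)>K$ has a child whose value is at least $(q(v)-K)/s$. Start at the root, where $q=n$, and always move to a child of largest value. Let $v$ be the first node with $q(v)\le n/2$, and let $v'$ be the next node. By~\eqref{eq:n}, both nodes exist and have values in the range $K<q\le n/2$. For each of them, the count for any other block of color $c$ differs from $q$ by at most $K$, so it lies strictly between $0$ and $n$. Thus both nodes satisfy~\eqref{eq:split}. As $d(v)+d(v')\le p$, one of them can serve as $v_c$.

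\smallskip\noindent{\bf Attaching the colors.}
For each color $c$, subdivide the edge above $v_c$ by a new node, and attach to this node a leaf $c$. Colors that share a node get separate subdivisions, in any order. All degrees in the resulting tree are at most $s+1$.

Let $e$ be a piece of the original edge above a node $v$, and let $X$ be the set of colors below $e$. We claim that
\begin{equation}\label{eq:cut}
\beta(X)\le d(v).
\end{equation}
If $c\in X$, then $v_c$ is $v$ or a descendant of $v$. By~\eqref{eq:split}, every block of color $c$ meets $P(v)$. If $c\notin X$, there are two cases.
\begin{itemize}
\item The node $v_c$ is $v$ or an ancestor of $v$. Then every block of color $c$ has a position outside $P(v_c)$, and hence outside $P(v)$.
\item The node $v_c$ is incomparable with $v$. Then every block of color $c$ has a position in $P(v_c)$, which again lies outside $P(v)$.
\end{itemize}
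So we can pick one position in each block, such that it belongs to $P(v)$ exactly when the color of the block is in $X$. Since $P(v)$ is a union of at most $d(v)$ intervals, the letters from $X$ form at most $d(v)$ runs in $w$. This proves~\eqref{eq:cut}.

\smallskip\noindent{\bf Reading off the layout.}
By~\eqref{eq:cut}, every piece of an original edge has value at most $g$. The edge at a leaf $c$ has value $\beta(\{c\})\le f$. At an original node, \eqref{eq:cut} bounds the load by the exponent of the rule applied there. At the new node for $c$, the load is at most $2d(v_c)+f\le p+f$. Keep the smallest subtree that contains the colors, and suppress its nodes of degree 2. This is the required layout.\qed
\end{proof}

Apply Lemma~\ref{lem:key} to the languages of Proposition~\ref{prop:member}. With $\varphi(f,r,s)\ge f$, it gives $\varphi(f,r,s)\ge\width_s(w)$ for every $w$. Taking $s$ to be any bound on the rank of the grammar, it gives $\eta(f,r)\ge\load(w)-f$. This completes the proof of Theorem~\ref{thm:main}.

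\section{Evaluating the Trade-off}\label{sec:values}
We now compute the extremal values in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:values}
Let $2\le s<r$. Put $N=r+1$, $t=\lceil N/(s+1)\rceil$ and $\mu=t(N-t)/(N-1)$.
\begin{enumerate}
\item[(a)] For all $f\ge1$, we have $\varphi(f,r,r-1)=2f-\lceil2f/r\rceil$.
\item[(b)] For all $f\ge2$, we have $\kappa fr/s\le\varphi(f,r,s)\le ft\le2fr/s$, where $\kappa>0$ is an absolute constant.
\item[(c)] As $f,r\to\infty$, we have $\varphi(f,r,s)=(1+o(1))f\mu$, uniformly in $s$. In particular, $\varphi(f,r,2)=(2/9+o(1))fr$.
\end{enumerate}
\end{theorem}

The value in (a) equals $f$ exactly when $f=1$ or $(f,r)=(2,3)$, so we recover the hierarchy theorem of~\cite{RS} together with its exception. For (b) and (c) we need two probabilistic lemmas. They and part (a) are proved in Appendix~\ref{app:values}. The first lemma says that no pattern is much worse than average on a random set. The second says that some patterns have no good sets.

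\begin{lemma}\label{lem:conc}
Let $w$ be an $(f,r)$-pattern, let $X$ be a uniformly random set of $x\ge1$ colors, and let $m\ge1$. With probability at least $1-1/(2m)$,
\[
\beta(X)\le f\,\frac{x(N-x)}{N-1}+f\sqrt{8x\ln(2m)}.
\]
\end{lemma}

\begin{lemma}\label{lem:expand}
Let $r\ge2$.
\begin{enumerate}
\item[(i)] For every $f\ge2$ there is an $(f,r)$-pattern in which every set $X$ of $x$ colors satisfies $\beta(X)\ge\bigl(1-6\sqrt{(\ln f)/f}\bigr)f\,x(N-x)/(N-1)$.
\item[(ii)] There is a $(2,r)$-pattern $0u0u'$, where $u$ and $u'$ are permutations of $1,\dots,r$, in which $\beta(X)\ge|X|/3$ whenever $|X|\le2^{-20}r$.
\end{enumerate}
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:values}(b) and (c)]
We have $2\le t\le N/2$ and $t-1\le(N-1)/(s+1)$. The last inequality gives $\mu\ge ts/(s+1)\ge2t/3$.

\smallskip\noindent{\bf Upper bounds.}
Split the colors into $s+1$ parts whose sizes differ by at most one, and make these the branches of one node. Inside each part, halve repeatedly. Each part has at most $t$ colors. Every set strictly inside a part has at most $\lceil t/2\rceil\le2t/3\le\mu$ colors, so its value is at most $f\mu$. This $s$-layout has width at most $ft$, which is the upper bound in (b).

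Now choose the parts at random, and apply Lemma~\ref{lem:conc} with $m=s+1$ to each of them. With positive probability the bound holds for all parts, so
\[
\varphi(f,r,s)\le f\mu+f\sqrt{8t\ln(2s+2)}.
\]
If $s<\sqrt r$, then $t\ge\sqrt r/2$ and the second term is $o(f\mu)$. If $s\ge\sqrt r$, we use instead $ft\le(1+1/s)f\mu$. This gives the upper bound in (c).

\smallskip\noindent{\bf Lower bounds.}
The largest branch at a center of an $s$-layout has between $t$ and $N/2$ colors. Since $x(N-x)$ increases up to $N/2$, the pattern of Lemma~\ref{lem:expand}(i) gives the lower bound in (c).

For (b), let $w$ be the pattern of Lemma~\ref{lem:expand}(ii), repeated $k=\lfloor f/2\rfloor\ge f/3$ times. Repetition multiplies $\beta$ by $k$. Put $y=2^{-20}r$, and root a layout of $w$ at the leaf $0$. If $y\ge1$, some inner node has more than $y$ colors below it, while each of its children has at most $y$. The values of $\beta$ at these children sum to at least $ky/3$, and an $s$-layout has at most $s$ children there. Hence
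\begin{equation}\label{eq:linear}
\width_s(w)\ge\frac{fy}{9s}\qquad\text{and}\qquad\load(w)\ge\frac{fy}{9}.
\end{equation}
If $y<1$, both bounds hold because every single color has value $2k$.\qed
\end{proof}

\section{Adding Parsing Time to the Trade-off}\label{sec:time}
So far we have minimized the fan-out, which governs the size of the parsing table. The running time is governed by the exponent, and hence by the load.

\begin{theorem}\label{thm:time}
For $f,r\ge2$, we have $\eta(f,r)=\Theta(fr)$. As $f,r\to\infty$, we have $\eta(f,r)=(1/2+o(1))fr$.
\end{theorem}

\begin{proof}
Clearly $\eta\le f(r+1)$. From $\eta\ge f$ and Theorem~\ref{thm:main} we get $\eta\ge\load(w)/2$ for every pattern $w$. The argument for~\eqref{eq:linear} applies to all $r\ge2$ and gives the first claim.

For the upper bound in the second claim, order the colors at random and take the 2-layout that adds them one at a time. By Lemma~\ref{lem:conc} with $m=N$, there is an order in which every prefix has value at most $(1/4+o(1))fN$. The load of a node is the sum of the values of two consecutive prefixes and one color, so it is at most $(1/2+o(1))fN$.

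For the lower bound, take the pattern of Lemma~\ref{lem:expand}(i). The branch sizes $x_i$ at a center satisfy $\sum_ix_i(N-x_i)\ge N^2/2$. The load there is therefore at least $(1/2-o(1))fN$.\qed
\end{proof}

\noindent{\bf Fan-out versus time}. The two optima cannot be reached together. Let $w$ be the pattern of Lemma~\ref{lem:expand}(i), and take a binary grammar for $L_w$ of fan-out $(2/9+o(1))fr$. In the layout given by Lemma~\ref{lem:key}, all three branches at a center must have $(1/3+o(1))N$ colors. The exponent of the grammar is then at least $(2/3-o(1))fr$. Gildea~\cite{Gildea} observed such a conflict for the factorizations of a single rule.

\medskip\noindent{\bf Synchronous rules}. A synchronous context-free rule lists the same $r$ nonterminals in two orders. Its pattern is $0u0u'$ for two permutations $u,u'$ of $1,\dots,r$, and we call such patterns \textbf{synchronous}. Their graphs are exactly the unions of two Hamiltonian cycles. A binary parsing strategy in the sense of~\cite{GS16} is a 2-layout rooted at $0$, and it runs in time $\mathcal O(n^p)$ where $p$ is its load. By Lemmas~\ref{lem:key} and~\ref{lem:expand}(ii), the linear lower bound of~\cite{GS07} holds for all MCFG that generate the language $L_w$ of a suitable synchronous rule. We now show that the best strategy for a given rule is hard to find.

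\begin{theorem}\label{thm:np}
Given a synchronous pattern $w$ and an integer $p$, deciding whether $\load(w)\le p$ is NP-complete, even when $H_w$ is a simple graph.
\end{theorem}

\begin{proof}
Membership in NP is clear. We reduce from minimum bisection, which is NP-hard~\cite{GJS}. Let $F$ be a simple graph with $2h$ vertices. Let $b$ be the least number of edges between two complementary sets of $h$ vertices. We may assume $h\ge13$. Put $K=|E(F)|+1$. We build a simple graph $H$, the union of two Hamiltonian cycles, such that
\begin{equation}\label{eq:target}
\load(H)=4K(h^2+2h)+4b.
\end{equation}
Here we write $\load(H)$ for the load of the corresponding synchronous pattern.

\smallskip\noindent{\bf The construction.}
Let $V$ consist of the vertices of $F$ and one new vertex $o$. We first add a heavy complete graph, a standard way of forcing balanced cuts. Join two elements of $V$ by $2K+2$ parallel edges if they are adjacent in $F$, and by $2K$ otherwise. This multigraph has an Euler tour, which visits each $v$ some number $m_v\le4hK$ of times. Take two copies of the tour, one red and one blue.

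Replace each $v$ by a square grid $Q_v$ with $4m_v$ rows and $4m_v$ columns. The $i$th red visit to $v$ becomes a path through the whole of the rows
\[
4i-2,\quad 4i,\quad 4i-3,\quad 4i-1,
\]
in this order. It runs alternately from left to right and from right to left, and three \emph{turn edges} join the ends of successive rows. The blue visits use the columns in the same way. The first and last vertices of these paths are the \emph{ports} of $Q_v$. Each edge of either tour becomes a \emph{link}, from the last vertex of one visit to the first vertex of the next.

The red and blue tours are now Hamiltonian cycles of the resulting graph $H$, which has polynomial size. Turn edges join vertices at distance 2 or 3 in the grid. No port is a corner, so the $4m_v$ ports of $Q_v$ are distinct and each lies on one link. Hence $H$ is simple. The \emph{line} of a port is its row if it is red, and its column if it is blue. Distinct ports have distinct lines. Two grids are joined by $4K+4$ links if they correspond to an edge of $F$, and by $4K$ links otherwise.

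\smallskip\noindent{\bf The upper bound in~\eqref{eq:target}.}
List $V$ as one half of a minimum bisection, then $o$, then the other half. Take the 2-layout that adds the elements of $V$ one at a time. Replace each leaf $v$ by a tree that collects the vertices of $Q_v$ one at a time, row by row.

A node of the first kind divides the grids into groups of sizes $i$, $1$ and $2h-i$. It separates $i(2h-i)+2h$ pairs of grids. For $i=h$, its load is $4K(h^2+2h)+4b$. For $i\ne h$, its load is at most $4K(h^2+2h-1)+4|E(F)|$, which is smaller.

At a node of the second kind, one branch is a prefix of $Q_v$ and another is a single vertex. The edges leaving the prefix comprise at most $4m_v$ links, $6m_v$ turn edges, $4m_v$ column edges and one row edge. The load is thus at most $14m_v+5\le56hK+5$. As $h\ge13$, this is at most $4K(h^2+2h)$.

\smallskip\noindent{\bf The lower bound in~\eqref{eq:target}.}
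Take any 2-layout of $H$. Say that a set of vertices \emph{owns} $v$ if it contains a whole row and a whole column of $Q_v$. Disjoint sets cannot own the same $v$. Direct each edge of the layout towards the side that owns more than $h$ elements of $V$, if there is one. Since $|V|=2h+1$, at most one side qualifies. The edge at a leaf points away from the leaf. So some inner node has no outgoing edge, and its branches $Z_1,Z_2,Z_3$ own at most $h$ elements each. Since $3h\ge|V|$, we can partition $V$ into classes $V_1,V_2,V_3$ of size at most $h$, where $V_i$ contains all elements owned by $Z_i$.

Call an edge of $H$ \emph{cut} if its ends are in different branches. For $v\in V_i$, call a port of $Q_v$ \emph{misplaced} if it is not in $Z_i$. We claim that $Q_v$ contains at least as many cut edges as misplaced ports.
\begin{itemize}
\item Suppose that $Z_i$ owns $v$. Then every row and every column meets $Z_i$, so the line of a misplaced port contains a cut edge. Distinct lines share no edge.
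\item Suppose that no branch owns $v$. A row and a column without cut edges would meet, and so lie in one branch, which would own $v$. Hence all rows, or all columns, contain a cut edge. This gives $4m_v$ cut edges, one for each port.
\end{itemize}
A link between grids of different classes is either cut or has a misplaced port. By the claim, the load of our node is at least the number of these links. This number is $4Kq+4e$, where $q$ counts the pairs of elements of $V$ in different classes and $e$ counts the edges of $F$ among those pairs.

We have $2q=|V|^2-\sum_i|V_i|^2$. Under the constraint $|V_i|\le h$, the minimum is $q=h^2+2h$, attained only for the sizes $h,h,1$. For any other sizes, the load exceeds the value in~\eqref{eq:target}, because $K>b$. For the sizes $h,h,1$, exchange $o$ with the element of the singleton class, if they differ. The two large classes then form a bisection of $F$, all of whose crossing edges are counted by $e$. Hence $e\ge b$, and~\eqref{eq:target} follows.\qed
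\end{proof}

The load of a graph is also known as its minimum vertex congestion. Harvey and Wood~\cite{HW} proved that it equals the tree-width of the line graph plus one. Markov and Shi~\cite{MS} proved that this tree-width equals the contraction complexity of the graph. Thus,

\begin{corollary}\label{cor:line}
Given a simple 4-regular graph $H$ and an integer $k$, it is NP-complete to decide whether the line graph of $H$ has tree-width at most $k$. The same holds for the contraction complexity of $H$.
\end{corollary}

\section{Future Work}
Theorem~\ref{thm:main} determines $\varphi(f,r,s)$ for all parameters, but we have a closed formula only for $s=r-1$, and a leading constant only when $f$ grows. For fixed $f$, the constant is an extremal problem on balanced partitions of bounded-degree graphs. Our bounds on $\eta$ concern the exponent of tabular parsing, and are not lower bounds for arbitrary recognition algorithms. It also remains to find out how well the load of a synchronous rule can be approximated.

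\newpage
\appendix
\centerline{\LARGE\textbf{Appendix}}
\section{Details for Section~\ref{sec:values}}\label{app:values}

\subsection{Lemma~\ref{lem:conc}}
The graph $H_w$ has at most $fN$ edges, and each leaves $X$ with probability $2x(N-x)/(N(N-1))$. So the mean of $\beta(X)$ is at most $fx(N-x)/(N-1)$. Exchanging one color of $X$ for another changes $\beta(X)$ by at most $2f$. Revealing the elements of $X$ one at a time thus gives a martingale with $x$ steps, whose differences are at most $2f$ in absolute value. By Azuma's inequality, $\beta(X)$ exceeds its mean by more than $\lambda$ with probability at most $\exp(-\lambda^2/(8xf^2))$. Take $\lambda=f\sqrt{8x\ln(2m)}$.\qed

\subsection{Lemma~\ref{lem:expand}}
Let $w=0u_1\cdots0u_f$, where the $u_i$ are independent uniformly random permutations of $1,\dots,r$. Then $H_w$ is a union of $f$ random Hamiltonian cycles. Single colors have value $f$, and $\beta$ is invariant under complement. So it suffices to consider sets $X$ of size $2\le x\le N/2$. Put $\rho=x/(N-1)$. Since $N\ge4$, the number of such sets is
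\begin{equation}\label{eq:count}
\binom Nx\le\Bigl(\frac{eN}x\Bigr)^x\le\Bigl(\frac{4e}{3\rho}\Bigr)^x.
\end{equation}

\noindent{\bf A tail bound.}
Let $I$ be the number of edges inside $X$, so that $\beta(X)=fx-I$. A cycle of length $N$ has $\frac Nj\binom{x-1}{j-1}\binom{N-x-1}{j-1}$ vertex sets of size $x$ with exactly $j$ runs. Hence one random cycle has exactly $i=x-j$ edges inside $X$ with probability
\[
\binom xi\binom{N-1-x}{x-1-i}\Big/\binom{N-1}{x-1}.
\]
This is the number of marked items in $x-1$ draws without replacement from $N-1$ items, of which $x$ are marked. By~\cite[Theorem 4]{Hoeffding}, its moment generating function is at most that of the binomial distribution with parameters $x-1$ and $\rho$. The cycles are independent, so for $\rho<\gamma<1$ the Chernoff bound gives
\begin{equation}\label{eq:tail}
\Pr\bigl[I>\gamma f(x-1)\bigr]\le e^{-f(x-1)D},\quad\text{where }
D=\gamma\ln\frac\gamma\rho+(1-\gamma)\ln\frac{1-\gamma}{1-\rho}.
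\end{equation}
For $\gamma\ge1$ the event is impossible.

\medskip\noindent{\bf Part (i).}
Put $\delta=3\sqrt{(\ln f)/f}$. We may assume $\delta<1/2$, since otherwise there is nothing to prove. In particular, $f>100$. Take $\gamma=\rho+\delta$ and suppose $\gamma<1$. We claim that $fD\ge2\ln(4e/\rho)$.
\begin{itemize}
\item If $\rho\ge(\delta/e)^2$, we use Pinsker's inequality $D\ge2\delta^2$. It gives $fD\ge18\ln f$, while $\ln(4e/\rho)\le\ln(4e^3/\delta^2)\le\ln(9f)$.
\item If $\rho<(\delta/e)^2$, we use $D\ge\gamma\ln(\gamma/\rho)-\delta\ge\delta\ln(\delta/(e\rho))\ge(\delta/2)\ln(1/\rho)$. Here $f\delta/2\ge6$ and $\ln(4e/\rho)\le3\ln(1/\rho)$.
\end{itemize}
So the probability in~\eqref{eq:tail} is at most $(\rho/(4e))^{2(x-1)}\le(\rho/(4e))^x$. By~\eqref{eq:count}, the probability that the event occurs for some $X$ is at most $\sum_{x\ge2}3^{-x}<1$. If it occurs for no $X$, then
\[
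\beta(X)\ge fx-(\rho+\delta)f(x-1)\ge f\,\frac{x(N-x)}{N-1}-\delta fx\ge(1-2\delta)f\,\frac{x(N-x)}{N-1}.
\]

\noindent{\bf Part (ii).}
Take $f=2$. Each cycle contributes at least one run, so $\beta(X)\ge2\ge x/3$ for $x\le6$. Let $x>6$ and $\rho\le2^{-20}$, and take $\gamma=3/4$. Then $D\ge\frac34\ln(1/\rho)-\ln2$, so the probability in~\eqref{eq:tail} is at most $(4\rho^{3/2})^{x-1}\le4^x\rho^{5x/4}$. By~\eqref{eq:count}, the total over all sets of size $x$ is at most $(16\rho^{1/4})^x\le2^{-x}$. These bounds sum to less than 1. If the event occurs for no $X$, then $\beta(X)\ge2x-\frac32(x-1)\ge x/3$.\qed

\subsection{Theorem~\ref{thm:values}(a)}
Put $g=2f-\lceil2f/r\rceil$, and note that $g\ge f$ since $r\ge3$.

\medskip\noindent{\bf Upper bound.}
Take a color $c$ and put $y=\beta(\{c\})\le f$. Some other color $c'$ is joined to $c$ by at least $\lceil2y/r\rceil$ edges. The function $y-\lceil2y/r\rceil$ is nondecreasing on the integers, so
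\[
\beta(\{c,c'\})\le f+y-\lceil2y/r\rceil\le g.
\]
The layout whose only inner edge separates $\{c,c'\}$ from the other colors is an $(r-1)$-layout of width at most $g$.

\medskip\noindent{\bf Lower bound.}
An $(r-1)$-layout is not a star, so it has an edge with at least two colors on each side. It therefore suffices to build a connected $2f$-regular multigraph on $N$ vertices in which at least $2g$ edges leave every set $X$ of size $2\le x\le N/2$.

Write $2f=ar+b$ with $0\le b<r$, and let $k=\lfloor b/2\rfloor$. Let $C$ be the graph on $\mathbb Z_N$ that joins all pairs at cyclic distance at most $k$. If $b$ is odd, then $a$ and $r$ are odd and $N$ is even. In that case let $C'$ be $C$ together with the edges between opposite vertices, and otherwise let $C'=C$. The graph $C'$ is simple and $b$-regular. Our multigraph is $C'$ together with $a$ copies of the complete graph. It is connected, because $a=0$ implies $k\ge1$.

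The complete graphs contribute
\[
ax(N-x)=2a(r-1)+a(x-2)(N-x-2)
\]
edges leaving $X$. We have $2g=2a(r-1)$ if $b=0$, and $2g=2a(r-1)+2b-2$ otherwise. So we are done if $b\le1$. If $x\le b-1$, then $C'$, being simple, contributes at least $x(b-x+1)\ge2b-2$ edges, and we are done again.

It remains to treat $x\ge b\ge2$. We show that at least $4k-2$ edges of $C$ leave $X$; see also~\cite{BW}. Consider the maximal arcs of $X$ in $\mathbb Z_N$.
\begin{itemize}
\item Suppose that all arcs have at most $k$ vertices. Then every vertex of $X$ has a neighbor outside $X$ in each direction, which gives $2x\ge4k$ edges.
\item Suppose that some arc $[u,v]$ has more than $k$ vertices. The vertices $v\in X$ and $v+1\notin X$ are adjacent and have at least $2k-2$ common neighbors. So at least $2k-1$ of the edges leaving $X$ meet $\{v,v+1\}$. The same holds for $\{u-1,u\}$. An edge counted twice would be $\{u-1,v\}$ or $\{u,v+1\}$. These pairs are at distance more than $k$ through the arc, and at distance at least $N-x\ge2k$ the other way round, so they are not edges.
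\end{itemize}
If $b$ is even, then $4k-2=2b-2$, as required. If $b$ is odd, then $4k-2=2b-4$, but $a\ge1$ and $x\ge3$ give $a(x-2)(N-x-2)\ge1$. Thus at least $2g-1$ edges leave $X$. All degrees are even, so this number is even and hence at least $2g$.\qed

\end{document}
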